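\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}^{\mathrm{gen}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

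\begin{document}

\title[Optimal nilpotence in the mod-$\ell$ converse theorem]{The optimal order of nilpotence in the mod-$\ell$ local converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field with residue field $\FF_q$, and let $k=\overline{\FF}_\ell$ with $\ell\neq p$. Moss proved that an irreducible generic $k$-representation of $GL_n(F)$ is determined by its gamma factors against all lifts, to all Artin local $k$-algebras, of all generic representations of rank at most $n/2$. We show that one explicit lift of each cuspidal representation is enough. We also determine, for all $n$, $F$ and $\ell$, the exact order of nilpotence required: it is the exponent $N$ of a Sylow $\ell$-subgroup of $GL_{\lfloor n/2\rfloor}(\FF_q)$. The single ring $k[\eps]/(\eps^N)$ suffices if and only if this subgroup is abelian. Finally, we characterize the mod-$\ell$ local Langlands correspondence by gamma factors without Moss's surjectivity hypothesis, and show that this hypothesis never holds.
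\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $F/\QQ_p$ is a finite extension with uniformizer $\varpi$ and residue field $\FF_q$, and $G_n=GL_n(F)$. We fix a prime $\ell\ne p$ and put $k=\overline{\FF}_\ell$ and $\Lambda=W(k)[\sqrt q]$. Let $\Kb$ be an algebraic closure of the fraction field of $\Lambda$. We fix a nontrivial character $\psi:F\to W(k)^\times$, and view it in the usual way as a character of the upper unitriangular subgroup $U$ of $G_n$. The unramified character of $F^\times$ or of the Weil group $W_F$ with value $\alpha$ at $\varpi$, or at a geometric Frobenius, is written $\chi_\alpha$.

We write $(a)_\ell$ for the largest power of $\ell$ dividing $a$, and $o(a)$ for the multiplicative order of $a$ modulo $\ell$. Artin local $k$-algebras $(R,\fm)$ always have residue field $k$. The \emph{Loewy length} $\LL(R)$ is the least $L$ with $\fm^L=0$.

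Following \cite{M2}, $\cA_k(n)$ is the set of classes of irreducible generic $k$-representations of $G_n$, and $\cA_R(n)$ is the set of their \emph{nilpotent lifts} to $R$. We take as the definition of these the description in \cite[Cor.~3.7]{M2}: they are the Whittaker models of co-Whittaker $R[G_n]$-modules, or equivalently the $R$-points of the integral Bernstein variety (see \S\ref{ss:center}).

\subsection{A sharp mod-$\ell$ converse theorem}
In characteristic zero, an irreducible generic representation of $G_n$ is determined by its gamma factors against generic representations of $G_t$ for $t\le n/2$ \cite{Chai,JL}. Moss showed that this fails over $k$, and that it becomes true again if one twists by all of $\cA_R(t)$, for all Artin local $k$-algebras $R$ \cite[\S2, Thm.~1.2]{M2}. His argument produces $R$ from Krull's intersection theorem, so it gives no bound on $R$ and does not say which lifts are needed (cf.\ \cite[Rmk.~7.2]{M2}). Our main result settles the order of nilpotence and exhibits the lifts.

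Fix $n\geq 2$ and put
$$N=\max_{1\le t\le n/2}\,(q^t-1)_\ell .$$
This is the exponent of a Sylow $\ell$-subgroup of $GL_{\lfloor n/2\rfloor}(\FF_q)$. To each cuspidal $\tau\in\cA_k(t)$ we attach in \S\ref{s:lifts} an explicit nilpotent lift $\tau^\sharp$. Its coefficient ring $B_\tau$ is the mod-$\ell$ character ring of a Sylow $\ell$-subgroup of a finite general linear group.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item We have $\LL(B_\tau)\le (q^t-1)_\ell$ for every cuspidal $\tau\in\cA_k(t)$. If $\pi_1,\pi_2\in\cA_k(n)$ satisfy
$$\gamma(\pi_1\times\tau^\sharp,X,\psi)=\gamma(\pi_2\times\tau^\sharp,X,\psi)$$
for all cuspidal $\tau\in\cA_k(t)$ and all $t\le n/2$, then $\pi_1\cong\pi_2$. The same holds for $\pi_1,\pi_2\in\cA_R(n)$, for any Artin local $k$-algebra $R$.
\item There are non-isomorphic $\pi_1,\pi_2\in\cA_k(n)$ with the following property. If $t\le n/2$, $\widetilde\tau\in\cA_R(t)$ and $\gamma(\pi_1\times\widetilde\tau,X,\psi)\neq\gamma(\pi_2\times\widetilde\tau,X,\psi)$, then $R$ has a subalgebra isomorphic to $k[\eps]/(\eps^N)$.
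\end{enumerate}
\end{thm}

Call a class of Artin local $k$-algebras \emph{sufficient} for $G_n$ if the elements of $\cA_k(n)$ are separated by their gamma factors against $\cA_R(t)$, for $R$ in the class and $t\le n/2$.

\begin{cor}
The rings with $\fm^L=0$ are sufficient for $G_n$ if and only if $L\ge N$.
\end{cor}

In particular, ordinary $k$-valued twists suffice exactly when $n<2o(q)$, and first-order deformations suffice exactly when $N\le2$. For the example $(n,q,\ell)=(2,5,2)$ of \cite[\S2]{M2} we get $N=4$, so the ring $k[Y]/(Y^4)$ used there is the smallest sufficient one.

Theorem~\ref{main} suggests that $k[\eps]/(\eps^N)$ might always be sufficient. We decide this as well.

\begin{thm}\label{truncated}
The ring $k[\eps]/(\eps^N)$ is sufficient for $G_n$ if and only if $n<2\ell\,o(q)$, that is, if and only if $GL_{\lfloor n/2\rfloor}(\FF_q)$ has abelian Sylow $\ell$-subgroups. If $n\geq 2\ell\,o(q)$ and $\ell\ge5$, then even the class of all rings $k[\eps]/(\eps^L)$, $L\geq 1$, is insufficient.
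\end{thm}

\subsection{An unconditional characterization of the correspondence}
Let $\cG_R(n)$ be the set of classes of smooth representations of $W_F$ on free $R$-modules of rank $n$ whose reduction to $k$ is semisimple. By \cite[Thm.~1.4, Cor.~9.1]{M2}, there is at most one system of \emph{surjections} $\cG_R(n)\to\cA_R(n)$ that extends class field theory and preserves gamma factors. Moss notes that the correspondence in families provides maps with the last two properties, and leaves their surjectivity open. We show that no such system of surjections exists, and that surjectivity is not needed.

\begin{thm}\label{llc}
There is exactly one system of maps $L_{R,n}:\cG_R(n)\to\cA_R(n)$, indexed by Artin local $k$-algebras $R$ and integers $n\ge1$, such that
\begin{enumerate}
\item $L_{R,1}$ is the bijection of local class field theory;
\item $\gamma(L_{R,n}(\rho)\times L_{R',t}(\rho'),X,\psi)=\gamma(\rho\otimes\rho',X,\psi)$ for all $\rho\in\cG_R(n)$ and $\rho'\in\cG_{R'}(t)$ with $t\le n/2$.
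\end{enumerate}
This system satisfies (2) for all $t<n$, and $L_{k,n}$ is the bijection given by Vign\'eras' correspondence \cite{V3}. For $R=k[\eps]/(\eps^2)$ and every $n\ge2$, the map $L_{R,n}$ is not surjective.
\end{thm}

\subsection{Related work and remaining questions}
We use Moss's converse theorem, which builds on \cite{LM}, as an input. We also use the local Langlands correspondence in families of Helm and Moss \cite{H3,HM2}. The new point in Theorem~\ref{main}(1) is that the part of the mod-$\ell$ Bernstein center invisible to parabolic induction is controlled by a single explicit element. On $\tau^\sharp$ this element acts by a unit multiple of the regular character of the Sylow subgroup.

Vign\'eras \cite{V2} proved a mod-$\ell$ converse theorem for cuspidal representations of $G_2$ using modified local constants. For cuspidal representations of $GL_n(\FF_q)$, the authors of \cite{BGG} prove a converse theorem with one Artinian twist for each generic representation of $GL_{n-1}(\FF_q)$.

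Several of our tools have earlier sources. The quotient of determinants in Lemma~\ref{values} is the device by which ratios of $L$-factors are interpolated in \cite{HM1}. The linear form in Lemma~\ref{rankone} is a variant of the form $\theta_{e,n}$ of \cite[\S3]{HM2}. A related reduction of the center to cuspidal blocks is \cite[Thm.~13.7]{H1}. The construction of $\tau^\sharp$ is suggested by Shotton's description of generic deformation rings through $q$-stable conjugacy classes \cite{Sh}, and by the link between Gelfand--Graev endomorphisms and Brauer characters in \cite{BK}. The product defining $z$ in Lemma~\ref{socle} is Blichfeldt's classical way of producing a multiple of the regular character. Loewy lengths of mod-$\ell$ character rings were computed for symmetric groups by Bonnaf\'e \cite{Bo}.

When $n<2\ell\,o(q)$, our theorems show that a ring is sufficient exactly when it contains $k[\eps]/(\eps^N)$. For larger $n$ we do not classify the sufficient rings, and the last assertion of Theorem~\ref{truncated} is not claimed for $\ell=2,3$.

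\section{The integral Bernstein center and families of parameters}

We use the unitary normalization of the Langlands correspondence, self-dual measures, and the variable $X=q^{-s}$. This is why we extend scalars from $W(k)$ to $\Lambda$. The conventions of our references differ from these at most by unramified twists and by multiplying $X$ and $\gamma$ by fixed units. From now on we omit $\psi$ from gamma factors.

Call a $\Lambda$-algebra \emph{good} if it is of finite type, flat and reduced. Tensor products of good algebras are good. An identity in a good algebra can be checked at its $\Kb$-points; we refer to this as \emph{density}.

\subsection{Co-Whittaker modules and gamma factors}\label{ss:center}
The following facts are from \cite{H1,H2,M1}, and are summarized in \cite[\S3, \S6]{M2}.

The primitive idempotents $e$ of the center $\mathcal Z_t$ of the category of smooth $W(k)[G_t]$-modules correspond to inertial classes of mod-$\ell$ supercuspidal supports. We call them \emph{blocks}. The ring $Z_e=e\mathcal Z_t\otimes\Lambda$ is good, and $Z_e\otimes\Kb$ is a finite product of components of the classical Bernstein center. The points of $Z_e$ over $k$, or over $\Kb$, are the supercuspidal supports occurring in the block. Put $\Zb_e=Z_e\otimes_\Lambda k$.

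Let $V\mapsto V^{(t)}$ be the exact functor of $(U,\psi)$-coinvariants. The module $\Gamma_e=e\cInd_U^{G_t}\psi_\Lambda$ is \emph{co-Whittaker} over $Z_e$: it is admissible, $\Gamma_e^{(t)}$ is free of rank one, and every nonzero quotient $V$ has $V^{(t)}\neq0$. This property is stable under base change. For a $k$-point $f$, the representation $\Gamma_e\otimes_fk$ has finite length, and its only irreducible quotient is the generic representation with supercuspidal support $f$. Taking the Whittaker model of $\Gamma_e\otimes_fR$ identifies the set of pairs $(e,f:Z_e\to R)$ with $\cA_R(t)$. We use $f$ to denote the corresponding family.

For blocks $e'$ of $G_n$ and $e$ of $G_t$, with $t<n$, there is a Laurent series $\gamma(\Gamma_{e'}\times\Gamma_e,X)$ over $Z_{e'}\otimes Z_e$. Its image under $f'\otimes f$ is $\gamma(f'\times f,X)$. At $\Kb$-points it is the classical Rankin--Selberg gamma factor.

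\begin{thm}[{\cite[Thm.~7.1]{M2}}]\label{moss}
Let $n\ge2$ and $\pi_1,\pi_2\in\cA_R(n)$. If $\gamma(\pi_1\times\widetilde\tau,X)=\gamma(\pi_2\times\widetilde\tau,X)$ for all Artin local $k$-algebras $R'$, all $t\le n/2$ and all $\widetilde\tau\in\cA_{R'}(t)$, then $\pi_1=\pi_2$.
\end{thm}

\subsection{Representations of the Weil group}\label{ss:weil}
We recall the Clifford theory of \cite[\S2.4.4]{CHT} and \cite{H3}. Let $I'$ be the kernel of a surjection from the inertia group $I_F$ onto $\ZZ_\ell$. Let $\theta$ be an irreducible smooth $k$-representation of $I'$. Its stabilizer in $W_F$ is $W_E$ for a finite extension $E/F$, with residue field of order $Q=q^\delta$, say. The group $W_E/I'\cong\ZZ_\ell\rtimes\ZZ$ is topologically generated by a generator $s$ of its inertia subgroup and a geometric Frobenius $\Phi$, with
$$s\Phi=\Phi s^Q .$$
The representation $\theta$ lifts to $\Lambda$, and the lift extends to a smooth representation $\widetilde\theta$ of $W_E$. We fix such an extension; it may be changed by an unramified twist.

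Every $\ell$-adically continuous representation $\rho$ of $W_F$ over a $\Lambda$-algebra decomposes as
$$\rho=\bigoplus_\theta\Ind_{W_E}^{W_F}(\widetilde\theta\otimes M_\theta),\qquad M_\theta=\Hom_{I'}(\widetilde\theta,\rho).$$
Here $\theta$ runs over representatives of the $W_F$-orbits, and giving $\rho$ is equivalent to giving the representations $M_\theta$ of the groups $W_E/I'$. Put $\widetilde\sigma=\Ind_{W_E}^{W_F}\widetilde\theta$, let $\sigma$ be its reduction, and let $d=\dim\sigma$, which is a multiple of $\delta$. The irreducible $k$-representations of $W_F$ containing $\theta$ are the twists $\sigma\otimes\chi_\alpha$. Twisting $\rho$ by $\chi_\alpha$ multiplies the action of $\Phi$ on $M_\theta$ by $\alpha^\delta$.

Through Vign\'eras' correspondence, a block $e$ of $G_t$ is therefore a family of multiplicities $\mu_\theta\geq0$ with $\sum\mu_\theta d_\theta=t$. For each $\theta$, consider the $\Lambda$-scheme of pairs $(\Phi,s)\in GL_{\mu_\theta}^2$ with $s\Phi=\Phi s^Q$. Take its open and closed part on which the eigenvalues of $s$ are $\ell$-power roots of unity. Let $\Spec R_e$ be the product of these parts. The group $\mathbf H_e=\prod GL_{\mu_\theta}$ acts on it by conjugation. The semisimplification of a $\Kb$-point has each $s$ of finite $\ell$-power order, so it is a smooth representation of $W_F$.

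\begin{thm}[\cite{H3,HM2}]\label{families}
The ring $R_e$ is good. There is an isomorphism $Z_e\cong R_e^{\mathbf H_e}$ under which a $\Kb$-point of $R_e$ is sent to the supercuspidal support attached to its semisimplification by the local Langlands correspondence.
\end{thm}

We regard $Z_e$ as a subring of $R_e$. A representation $\rho$ over a ring $A$, with each $M_\theta$ free of rank $\mu_\theta$, gives a map $R_e\to A$ after a choice of bases. Its restriction
$$f_\rho:Z_e\to A$$
is independent of the bases and commutes with base change.

Over a field, $f_\rho$ depends only on $\rho^{ss}$, since $\rho^{ss}$ lies in the closure of the orbit of $\rho$. A semisimple $k$-representation lifts to a sum of twists of the representations $\widetilde\sigma$, and Vign\'eras' correspondence is compatible with reduction. So for $A=k$, the point $f_\rho$ is the generic representation attached to $\rho^{ss}$ by that correspondence.

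By \cite[Thm.~1.1]{HM1}, the Deligne--Langlands gamma factor extends to $\ell$-adically continuous representations over Noetherian $\Lambda$-algebras, compatibly with base change. Density in $R_{e'}\otimes R_e$ gives
\begin{equation}\label{compat}
\gamma(f_{\rho'}\times f_{\rho},X)=\gamma(\rho'\otimes\rho,X)\qquad(\dim\rho<\dim\rho').
\end{equation}

\subsection{Some elements of the center}
Fix $\theta$ and a block $e$. Put $\mu=\mu_\theta$, and let $(\Phi,s)$ be the universal pair of $\mu\times\mu$ matrices. Write $[a]_s=1+s+\dots+s^{a-1}$. By Theorem~\ref{families}, the following have coefficients in $Z_e$:
\begin{gather*}
P(T)=\det(T-s),\qquad D=\det[Q]_s,\qquad h(Y)=\det(1-Y\Phi)=\sum_ih_iY^i,\\
r(Y)=\frac{\det(1-Y\Phi[Q]_s)}{h(Y)}=\sum_{i\ge0}r_iY^i .
\end{gather*}
The coefficient $h_\mu$ is a unit.

\begin{lemma}\label{values}
Represent a $\Kb$-point of $Z_e$ by a semisimple $\rho$. Let $M^s$ be the space of $s$-invariants in $M=M_\theta$, and put $u=\dim M^s$ and $g(Y)=\det(1-Y\Phi\mid M^s)$. At this point,
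$$D=Q^u\qquad\text{and}\qquad r(Y)=g(QY)/g(Y).$$
Moreover, in $Z_e[T]$ we have $P(T^Q)=P(T)C(T)$ with $C(1)=D$.
\end{lemma}
\begin{proof}
The decomposition $M=M^s\oplus(s-1)M$ is stable under $\Phi$. On $M^s$ we have $[Q]_s=Q$. On $(s-1)M$ the operator $s-1$ is invertible, and $\Phi[Q]_s(s-1)=(s-1)\Phi$ shows that $\Phi[Q]_s$ is conjugate to $\Phi$. This gives the two formulas.

The multiset of eigenvalues $\zeta$ of $s$ is permuted by $\zeta\mapsto\zeta^Q$. So at each point $P(T^Q)/P(T)=\prod_\zeta(T^Q-\zeta^Q)/(T-\zeta)$ is a polynomial with value $D$ at $T=1$. As $P$ is monic, the last assertion follows by density.
\end{proof}

\section{Counterexamples over small coefficient rings}\label{s:lower}

Let $d\ge1$ and let $E/F$ be unramified of degree $d$. Choose $a\ne0$ generating the field $\FF_{q^d}$ over $\FF_q$, and a nontrivial character $\psi_0:\FF_q\to\Lambda^\times$. There is a character $\xi:E^\times\to\Lambda^\times$ of $p$-power order with $\xi(1+\varpi x)=\psi_0(\tr(a\bar x))$ for integral $x$. Its $d$ conjugates are distinct on $1+\varpi\mathcal O_E$, hence on wild inertia. So $\theta=\overline\xi|_{I'}$ has stabilizer $W_E$. In this section we use this $\theta$, with $\widetilde\theta=\xi$. Thus $\dim\sigma=d$ and $Q=q^d$.

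\begin{prop}\label{pairs}
Let $b\ge1$ with $2bd\le n$. There are non-isomorphic $\pi_1,\pi_2\in\cA_k(n)$ such that $\gamma(\pi_1\times f,X)=\gamma(\pi_2\times f,X)$ for every nilpotent lift $f:Z_e\to R$ of rank $t<n$ which sends
$$r^{[b]}(Y):=\prod_{i=0}^{b-1}r(Q^iY)$$
to $1$.
\end{prop}
\begin{proof}
Choose $\alpha\in\Lambda^\times$ such that the image of $\alpha^d$ in $k$ is not a power of $Q$. Put $\Sigma=\bigoplus_{i=0}^{b-1}\widetilde\sigma^\vee\otimes\chi_{q^i}$ and
$$\rho_1=(\Sigma\otimes\chi_\alpha)\oplus(\Sigma\otimes\chi_\alpha^{-1})\oplus\mathbf 1^{n-2bd},\qquad\rho_2=\Sigma\oplus\Sigma\oplus\mathbf 1^{n-2bd}.$$
Their reductions are semisimple and non-isomorphic. Let $\pi_1,\pi_2$ be the corresponding generic $k$-representations.

Let $\rho$ and $g$ be as in Lemma~\ref{values}. By inductivity of $L$-factors, $L(\widetilde\sigma^\vee\otimes\rho,X)=g(X^d)^{-1}$. For a smooth $\Kb$-representation $V$, the ratio $L(V^\vee,1/(qX))/L(V,qX)$ is a monomial in $X$, and so is the epsilon factor. Hence $\gamma(\widetilde\sigma^\vee\otimes\rho,X)\,r(X^d)$ is a monomial, and so is
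$$m(X)=\gamma(\Sigma\otimes\rho,X)\,r^{[b]}(X^d).$$
A monomial satisfies $m(\alpha X)m(\alpha^{-1}X)=m(X)^2$. By density we obtain, over $Z_e$,
$$\gamma(f_{\rho_1}\times\Gamma_e,X)\,r^{[b]}(\alpha^dX^d)\,r^{[b]}(\alpha^{-d}X^d)=\gamma(f_{\rho_2}\times\Gamma_e,X)\,r^{[b]}(X^d)^2 .$$
Now apply $f$.
\end{proof}

Let $t_0$ be the largest integer $t\le n/2$ with $N\mid q^t-1$. Since $N$ also divides $q^{2t_0}-1$, we have
\begin{equation}\label{t0}
(q^{t_0}-1)_\ell=N,\qquad t_0\le n/2<2t_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
There is nothing to prove if $N=1$. Otherwise take the pair of Proposition~\ref{pairs} with $d=t_0$ and $b=1$. Suppose that $f:Z_e\to R$, of rank $t\le n/2$, distinguishes it. Then $f(r)\neq1$, so $\mu\ne0$. Since $\mu d\le t<2d$, we have $\mu=1$, and therefore $\Phi,s\in Z_e$.

At every $\Kb$-point, $s$ has $\ell$-power order dividing $Q-1$. So $s^N=1$ in $Z_e$, and
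$$[Q]_s=1+\tfrac{Q-1}{N}[N]_s .$$
Put $x=f(s)-1$. In characteristic $\ell$ we get $x^N=0$ and $f([N]_s)=x^{N-1}$. Since $f(r)\ne1$, we have $f([Q]_s)\ne1$, so $x^{N-1}\neq0$. Thus $k[x]\cong k[\eps]/(\eps^N)$.
\end{proof}

\section{Character rings of Sylow subgroups}\label{s:sylow}

For a finite $\ell$-group $H$, let $\Ch(H)$ be the ring of virtual characters of $H$ over $\Kb$, and put $B(H)=k\otimes\Ch(H)$. Since $a^{|H|}\equiv a(1)$ modulo $\ell\Ch(H)$ for $a\in\Ch(H)$, the ring $B(H)$ is an Artin local $k$-algebra. Its maximal ideal is the kernel of the degree map. If $H$ is cyclic, then $B(H)$ is the group algebra of the dual group, so $B(H)\cong k[\eps]/(\eps^{|H|})$.

\begin{lemma}\label{wreath}
For every finite $\ell$-group $H$ we have $\LL(B(H\wr\ZZ/\ell))\le\ell\cdot\LL(B(H))$.
\end{lemma}
\begin{proof}
Put $\widetilde H=H^\ell\rtimes\ZZ/\ell$ and $L=\LL(B(H))$. Let $\eta$ be a nontrivial linear character of $\widetilde H/H^\ell$, and put $y=\eta-1$. Then $y^\ell=0$ in $B(\widetilde H)$.

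For $a\in\Ch(H)$ let $\cN(a)$ be its tensor induction. This class function equals $a\otimes\dots\otimes a$ on $H^\ell$, and its value at $g\notin H^\ell$ is the value of $a$ at the first component of $g^\ell$. If $a$ is the character of $V$, then $\cN(a)$ is that of $V^{\otimes\ell}$. The map $\cN$ is multiplicative. The difference $\cN(a+b)-\cN(a)-\cN(b)$ is induced from a virtual character of $H^\ell$, because $\ZZ/\ell$ freely permutes the mixed terms of $(a+b)^{\otimes\ell}$. So $\cN$ takes values in $\Ch(\widetilde H)$, and is a ring homomorphism modulo the ideal of induced virtual characters. Comparing values gives
\begin{equation}\label{normell}
\cN(\ell)=\ell+(\ell^{\ell-1}-1)(1+\eta+\dots+\eta^{\ell-1})\equiv-y^{\ell-1}\pmod\ell .
\end{equation}

By Clifford theory, each irreducible character of $\widetilde H$ is induced from $H^\ell$ or has the form $\eta^i\cN(\chi)$. Hence the maximal ideal of $B(\widetilde H)$ is generated by the induced characters, by $y$, and by the $\cN(a)$ with $a(1)=0$. We show that a product of $\ell L$ of these generators vanishes.

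Suppose one factor is $\Ind b$. The product is then $\Ind(bb')$, where $b'$ is a product of $\ell L-1$ elements of the maximal ideal of $B(H)^{\otimes\ell}$. This ring has Loewy length $\ell(L-1)+1\le\ell L-1$, so $b'=0$.

Otherwise the product is $y^i\cN(a_1\cdots a_j)$ with $i+j=\ell L$. Here $a_1\cdots a_j$ is divisible by $\ell^{\lfloor j/L\rfloor}$ in $\Ch(H)$. By \eqref{normell}, the product is divisible by $y^{i+\lfloor j/L\rfloor}$ in $B(\widetilde H)$. It vanishes because $i+\lfloor j/L\rfloor\ge\lfloor(i+j)/L\rfloor=\ell$.
\end{proof}

Let $Q$ be a power of $p$. As in \cite{H3}, call $\mu$ \emph{$Q$-relevant} if $\mu=1$ or $\mu=o(Q)\ell^j$ with $j\ge0$. For such $\mu$,
\begin{equation}\label{cycle}
\prod_{i=0}^{\mu-1}(1-Q^iY)=\prod_{i=0}^{\mu-1}(1-Q^{-i}Y)=1-Y^\mu\quad\text{in }k[Y].
\end{equation}

\begin{prop}\label{loewy}
If $\mu$ is $Q$-relevant and $S$ is a Sylow $\ell$-subgroup of $GL_\mu(\FF_Q)$, then $\LL(B(S))\le(Q^\mu-1)_\ell$.
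\end{prop}
\begin{proof}
We use the structure of $S$ given in \cite{We,CF}. If $\mu\in\{1,o(Q)\}$, then $S$ is cyclic of order $(Q^\mu-1)_\ell$ and the bound is clear. If $\ell=\mu=2$ and $Q\equiv3\bmod4$, then $S$ is semidihedral of order $2a$, where $a=(Q^2-1)_2\ge8$. It has $a/2+3$ conjugacy classes, so $\LL(B(S))\le\dim B(S)\le a$.

In all other cases $\mu/\ell$ is $Q$-relevant, $(Q^\mu-1)_\ell=\ell\,(Q^{\mu/\ell}-1)_\ell$, and $S\cong S'\wr\ZZ/\ell$ for a Sylow $\ell$-subgroup $S'$ of $GL_{\mu/\ell}(\FF_Q)$. We conclude by Lemma~\ref{wreath} and induction.
\end{proof}

\section{Nilpotent lifts of cuspidal representations}\label{s:lifts}

\subsection{Construction}
By \cite[III.5.14]{V1} (see also \cite[\S6]{MS}), an element $\tau\in\cA_k(t)$ is cuspidal if and only if its parameter has the form $\bigoplus_{i=0}^{\mu-1}\sigma\otimes\chi_{q^{-i}}$, with $\sigma$ irreducible and $\mu$ equal either to $1$ or to a power of $\ell$ times the number of distinct twists $\sigma\otimes\chi_{q^i}$. In the notation of \S\ref{ss:weil} that number is $o(Q)$, so the condition is that $\mu$ be $Q$-relevant. In particular, any two cuspidal representations in a block are unramified twists of each other.

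Fix a cuspidal $\tau$, and choose $\widetilde\theta$ so that $\sigma$ is the reduction of $\widetilde\sigma$. The block $e$ of $\tau$ has $\mu_\theta=\mu$ and all other multiplicities zero, and $t=d\mu$. Let $S$ be a Sylow $\ell$-subgroup of $GL_\mu(\FF_Q)$. Put $A=\Lambda\otimes\Ch(S)$. This is a good local ring, finite over $\Lambda$, whose $\Kb$-points are the evaluations at elements of $S$.

Since $p\nmid|S|$, the natural representation of $S$ on $\overline\FF_Q^{\,\mu}$ lifts to a faithful representation $\beta$ over $\Kb$. Put
$$P_S(T)=\sum_{i=0}^\mu(-1)^i\,[{\textstyle\bigwedge^i}\beta]\,T^{\mu-i}\in A[T],\qquad M=A[T]/(P_S).$$
At $g\in S$, the polynomial $P_S$ is the characteristic polynomial of $\beta(g)$, whose roots are permuted by $\zeta\mapsto\zeta^Q$. By density $P_S(T)$ divides $P_S(T^Q)$. So $T\mapsto T^Q$ defines an $A$-algebra endomorphism of $M$.

On the reduction $k[T]/(T-1)^\mu$ this endomorphism is triangular, with diagonal entries $1,Q,\dots,Q^{\mu-1}$. It is therefore invertible. Let $\Phi$ be its inverse, and let $s$ be multiplication by $T$. Then $s\Phi=\Phi s^Q$, and we obtain a representation
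$$\rho^\sharp_\tau=\Ind_{W_E}^{W_F}(\widetilde\theta\otimes M)$$
over $A$. Its semisimplified reduction to $k$ is the parameter of $\tau$.

\begin{defn}
Put $B_\tau=B(S)=A\otimes_\Lambda k$. The nilpotent lift $\tau^\sharp$ of $\tau$ is the composite of $f_{\rho_\tau^\sharp}:Z_e\to A$ with $A\to B_\tau$.
\end{defn}

Since $\delta\mu$ divides $t$, Proposition~\ref{loewy} gives
\begin{equation}\label{LLbound}
\LL(B_\tau)\le(Q^\mu-1)_\ell\le(q^t-1)_\ell .
\end{equation}

Let $\Theta$ be a variable. The twist $\rho_\tau^\sharp\otimes\chi_\Theta$ defines a homomorphism
$$\kappa:\Zb_e\to B_\tau[\Theta^{\pm1}].$$
Let $\fp$ be the kernel of its reduction $\Zb_e\to k[\Theta^{\pm1}]$. This prime ideal consists of the functions vanishing at all the cuspidal points of the block.

\subsection{The cuspidal ideal of the center}
In this subsection $e$ is any block of $G_t$. Suppose its multiplicities are the sums of those of blocks $e_1$ of $G_{t_1}$ and $e_2$ of $G_{t_2}$, with $t_1,t_2\geq1$. Restriction to block-diagonal matrices gives
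$$\Delta_{e_1,e_2}:Z_e\to(R_{e_1}\otimes R_{e_2})^{\mathbf H_{e_1}\times\mathbf H_{e_2}}=Z_{e_1}\otimes Z_{e_2},$$
where the equality holds by flatness over $\Lambda$. Let $\fc_e\subset\Zb_e$ be the intersection of the kernels of the maps $\Delta_{e_1,e_2}\otimes k$. If $e$ has no such decomposition, then $\fc_e=\Zb_e$. Put $\Gb=\Gamma_e\otimes_\Lambda k$.

\begin{lemma}\label{support}
If $e$ contains no cuspidal $k$-representation, then $\fc_e=0$. Otherwise $\fc_e$ is killed by a power of $\fp$.
\end{lemma}
\begin{proof}
Let $\mathbf i$ and $\mathbf r$ be normalized parabolic induction and restriction for the Levi subgroup $G_{t_1}\times G_{t_2}$. Let $V$ be a smooth $\Lambda$-module for this group, lying in a block $(e_1,e_2)$. We claim that $e\,\mathbf iV=0$ unless $(e_1,e_2)$ is a decomposition of $e$, in which case $a\in Z_e$ acts on $\mathbf iV$ through the action of $\Delta_{e_1,e_2}(a)$ on $V$. If $V$ is torsion free, this can be checked over $\Kb$. There it is the compatibility of the Bernstein center with induction \cite[2.15]{BD}, since $\Delta_{e_1,e_2}$ corresponds to taking unions of cuspidal supports. Any $V$ is a quotient of a torsion-free module in the same block, and $\mathbf i$ is exact, so the claim follows.

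Let $y\in\fc_e$. By the claim, the adjunction map $\Gb\to\mathbf i\,\mathbf r\,\Gb$ kills $y\Gb$. So the injection $\mathbf r(y\Gb)\to\mathbf r\,\Gb$ is zero, and all proper Jacquet modules of $y\Gb$ vanish.

Let $\fm$ be a maximal ideal containing the annihilator of $y$. Then
$$(y\Gb/\fm y\Gb)^{(t)}\cong y\Zb_e/\fm y\Zb_e\ne0 .$$
Thus $y\Gb/\fm y\Gb$ is a nonzero quotient of $\Gb/\fm\Gb$, and surjects onto the generic representation attached to $\fm$. That representation is therefore cuspidal. The lemma follows from the Nullstellensatz.
\end{proof}

\subsection{Detecting the cuspidal ideal}
We return to the block $e$ of a cuspidal $\tau$. Write $\Zb_e[\fp]$ for the set of elements killed by $\fp$.

\begin{lemma}\label{rankone}
The $\Zb_e/\fp$-module $\Zb_e[\fp]$ is torsion free of rank at most one.
\end{lemma}
\begin{proof}
Make $\Zb_e$ an algebra over the Laurent polynomial ring $k[c^{\pm1}]$ by letting $c$ act as the central element $\varpi$. The image of $c$ in $\Zb_e/\fp\subset k[\Theta^{\pm1}]$ is a nonzero multiple of $\Theta^t$. So the domain $\Zb_e/\fp$ is a finite extension of $k[c^{\pm1}]$.

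For $W\in\Gb\subset\cInd_U^{G_t}\psi_k$, consider the finite sum $\sum_{i\in\ZZ}W(\varpi^i)c^{-i}$. This is a $k[c^{\pm1}]$-linear Whittaker functional, so it factors through a $k[c^{\pm1}]$-linear map
$$\lambda:\Zb_e\cong\Gb^{(t)}\to k[c^{\pm1}].$$
If $\lambda(y\Zb_e)=0$, then every function in the $G_t$-stable space $y\Gb$ vanishes at $1$. Then $y\Gb=0$, and so $y=0$. Hence $y\mapsto\lambda(y\,\cdot\,)$ is a $\Zb_e$-linear embedding
$$\Zb_e[\fp]\hookrightarrow\Hom_{k[c^{\pm1}]}(\Zb_e/\fp,\,k[c^{\pm1}]).$$
The target is torsion free of rank one over $\Zb_e/\fp$.
\end{proof}

\begin{lemma}\label{socle}
Let $z=\prod_{a=0}^{\mu-1}(D-Q^a)\in Z_e$, and let $\bar z$ be its image in $\Zb_e$. Then $\kappa(\bar z)\neq0$ and $\fp\bar z=0$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{values}. At a semisimple $\Kb$-point, $z$ equals $|GL_\mu(\FF_Q)|$ if $u=\mu$, that is if $s=1$, and it vanishes otherwise. Since $\beta$ is faithful, the image of $z$ in $A$ is $[GL_\mu(\FF_Q):S]$ times the regular character of $S$. The multiplicity of the trivial character in it is prime to $\ell$, so $\kappa(\bar z)\neq0$.

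Next we show that
\begin{equation}\label{zh}
zh_i\in\ell Z_e\qquad(0<i<\mu).
\end{equation}
Put $\langle i\rangle=\prod_{a=1}^i(Q^a-1)$, and define $y_i\in Z_e$ by
$$y_0=1,\qquad y_i=\sum_{j=1}^i\frac{\langle i-1\rangle}{\langle i-j\rangle}\,r_j\,y_{i-j}.$$
At a $\Kb$-point write $g(Y)=\sum g_iY^i$. The relation $g(QY)=r(Y)g(Y)$ reads $(Q^i-1)g_i=\sum_{j\ge1}r_jg_{i-j}$. By induction, $y_i$ has the value $\langle i\rangle g_i$, which is zero if $u<i$. Consequently $y_i\prod_{a=i}^{\mu-1}(D-Q^a)$ vanishes unless $u=\mu$, and in that case $g_i=h_i$. Since $\prod_{a=0}^{i-1}(Q^\mu-Q^a)=Q^{i(i-1)/2}\langle\mu\rangle/\langle\mu-i\rangle$, density gives
$$zh_i=Q^{i(i-1)/2}\frac{\langle\mu\rangle}{\langle i\rangle\langle\mu-i\rangle}\cdot y_i\prod_{a=i}^{\mu-1}(D-Q^a).$$
By the $Q$-binomial theorem, the integer in front is, up to sign, the coefficient of $Y^i$ in $\prod_{a=0}^{\mu-1}(1-Q^aY)$. It is divisible by $\ell$ by \eqref{cycle}. This proves \eqref{zh}.

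Now let $w\in Z_e$. Its restriction to the pairs $(\Phi,1)$ with $\Phi$ diagonal is a symmetric Laurent polynomial over $\Lambda$. So there is a polynomial $w'(h_1,\dots,h_\mu)$ over $\Lambda$ in $h_1,\dots,h_{\mu-1},h_\mu^{\pm1}$ with the same restriction. By density $zw=zw'$, and then \eqref{zh} gives
$$\bar z\,\bar w=\bar z\,\bar w'(0,\dots,0,h_\mu).$$
The cuspidal $k$-points are represented by pairs $(\Phi,1)$ with $\Phi$ diagonal. By \eqref{cycle}, at these points $h_1=\dots=h_{\mu-1}=0$, while $h_\mu$ takes every value in $k^\times$. If $\bar w\in\fp$, the Laurent polynomial $\bar w'(0,\dots,0,\cdot)$ is therefore zero, and $\bar z\bar w=0$.
\end{proof}

\begin{prop}\label{inject}
The map $\kappa$ is injective on $\fc_e$.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{support}, the ideal $\fc_e\cap\ker\kappa$ contains a nonzero $y$ with $\fp y=0$. By Lemmas~\ref{rankone} and \ref{socle}, we have $ay=b\bar z$ for some $a,b\notin\fp$. Hence $\kappa(b)\kappa(\bar z)=0$. But $\kappa(b)$ is a unit of the Artin local ring $B_\tau\otimes_kk(\Theta)$, and $\kappa(\bar z)\ne0$. This is a contradiction.
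\end{proof}

\section{The converse theorem with cuspidal twists}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The bound on $\LL(B_\tau)$ is \eqref{LLbound}. Let $\pi_1,\pi_2\in\cA_R(n)$ have the same gamma factors against the lifts $\tau^\sharp$. For a block $e$ of $G_t$, $t\le n/2$, put
\begin{equation}\label{difference}
\Omega_e=\gamma(\pi_1\times\Gamma_e,X)-\gamma(\pi_2\times\Gamma_e,X)\in(R\otimes_k\Zb_e)[[X]][X^{-1}].
\end{equation}
By Theorem~\ref{moss} it is enough to show that every $\Omega_e$ vanishes. We argue by induction on $t$.

For $\pi\in\cA_R(n)$ we have
\begin{align*}
\Delta_{e_1,e_2}\,\gamma(\pi\times\Gamma_e,X)&=\gamma(\pi\times\Gamma_{e_1},X)\,\gamma(\pi\times\Gamma_{e_2},X),\\
\kappa\,\gamma(\pi\times\Gamma_e,X)&=\gamma(\pi\times\tau^\sharp,\Theta X),
\end{align*}
the second when $e$ contains a cuspidal $\tau$. Indeed, if $e'$ is the block of $\pi$, these are specializations of identities over the good rings $Z_{e'}\otimes Z_{e_1}\otimes Z_{e_2}$ and $Z_{e'}\otimes A[\Theta^{\pm1}]$. At $\Kb$-points those identities express the multiplicativity of gamma factors and their behaviour under unramified twists.

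The first identity and the induction hypothesis show that $\Omega_e$ has coefficients in $R\otimes_k\fc_e$; for $t=1$ this is automatic. If $e$ contains no cuspidal representation, then $\Omega_e=0$ by Lemma~\ref{support}. Otherwise the second identity gives $\kappa(\Omega_e)=0$, and $\Omega_e=0$ by Proposition~\ref{inject}.
\end{proof}

\begin{rmk}
The proof uses only one $\tau$ from each class of cuspidal representations modulo unramified twist.
\end{rmk}

\section{Twists over truncated polynomial rings}

This section proves Theorem~\ref{truncated}.

Suppose first that $n<2\ell\,o(q)$, and let $\tau$ be cuspidal of rank $t=d\mu\le n/2$. Since $o(q)$ divides $\delta\,o(Q)$, we cannot have $\ell\,o(Q)\mid\mu$. So $\mu\in\{1,o(Q)\}$, and $S$ is cyclic of order dividing $N$. Then $B_\tau$ embeds in $k[\ZZ/N]\cong k[\eps]/(\eps^N)$. Extending the scalars of each $\tau^\sharp$ along this embedding, we see from Theorem~\ref{main}(1) that $k[\eps]/(\eps^N)$ is sufficient.

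Suppose from now on that $n\ge2\ell\,o(q)$. Then $N>(q^{o(q)}-1)_\ell$, so the order of $q$ modulo $N$ is divisible by $\ell\,o(q)$. The same is then true of $t_0$. Take the pair of Proposition~\ref{pairs} with $d=t_0/\ell$ and $b=\ell$. By \eqref{t0}, for every block of rank at most $n/2$ we have
$$Q\equiv1\bmod\ell,\qquad(Q^\ell-1)_\ell=N,\qquad\mu\le2\ell-1 .$$
Moreover $r^{[\ell]}=r^\ell$ in characteristic $\ell$. The next two lemmas therefore complete the proof. In both, $f:Z_e\to R$ is a nilpotent lift of rank at most $n/2$, and we denote elements of $Z_e$ and their images in $R$ by the same letters.

\begin{lemma}
If $D^\ell=1$ in $R$, then $r(Y)^\ell=1$ in $R[[Y]]$.
\end{lemma}
\begin{proof}
At a semisimple $\Kb$-point, the orbits of $\zeta\mapsto\zeta^Q$ on the eigenvalues of $s$ have $\ell$-power size less than $2\ell$. So $s^{Q^\ell}=s$. It follows that $[Q^\ell]_s$ acts by $Q^\ell$ on $M^s$ and by $1$ on $(s-1)M$. By Lemma~\ref{values} and density,
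$$r^{[\ell]}(Y)\,h(Y)=\det(1-Y\Phi[Q^\ell]_s),$$
and the coefficient of $Y^\mu$ on the right is $D^\ell h_\mu$. Over $R$, the series $(r(Y)^\ell-1)h(Y)$ is thus a polynomial of degree less than $\mu$.

Write $r(Y)^\ell-1=\sum_{i\ge1}a_iY^{i\ell}$. The coefficients of $Y^{i\ell}$ give $a_i=-h_\ell a_{i-1}$ for $i\geq2$, so it suffices to show that $a_1=0$. If $\mu\le\ell$, this follows from the coefficient of $Y^\ell$. If $\ell<\mu<2\ell$, the coefficients of $Y^\mu$ and $Y^{\mu+\ell}$ give
$$a_1h_{\mu-\ell}=0,\qquad a_1h_\mu=-a_2h_{\mu-\ell}=h_\ell a_1h_{\mu-\ell}=0,$$
and $h_\mu$ is a unit.
\end{proof}

\begin{lemma}
Let $R=k[\eps]/(\eps^L)$. If $L=N$ or $\ell\ge5$, then $D^\ell=1$ in $R$.
\end{lemma}
\begin{proof}
Put $N_0=(Q-1)_\ell\ge\ell$ and $\phi(x)=(1+x)^Q-1\in k[x]$. Then $\phi(x)\equiv x\bmod x^{N_0}$. Lift $P(1+x)$ to a monic polynomial $\mathbf p\in k[[\eps]][x]$, and lift $C(1+x)-1$ to a polynomial $\mathbf a$. Then $\mathbf p\equiv x^\mu\bmod\eps$, the constant term of $\mathbf a$ lifts $D-1$, and Lemma~\ref{values} gives
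\begin{equation}\label{cong}
\mathbf p\circ\phi-\mathbf p\equiv\mathbf p\,\mathbf a\pmod{\eps^L}.
\end{equation}
Assume $D^\ell\ne1$, and let $\omega$ be the $\eps$-adic valuation of $D-1$. Then $\ell\omega<L$. Also $\omega\ge1$, since $D\equiv Q^\mu=1\bmod\eps$.

For real $w>0$, let $v_w$ be the Gauss valuation on $k[[\eps]][x]$ with $v_w(\eps)=1$ and $v_w(x)=w$. We have
$$v_w(\mathbf p\circ\phi-\mathbf p)\ge v_w(\mathbf p)+(N_0-1)w,\qquad v_w(\mathbf p\,\mathbf a)\le v_w(\mathbf p)+\omega .$$
For $w>w_0:=\omega/(N_0-1)$, the difference of the two sides of \eqref{cong} therefore has valuation $v_w(\mathbf p\,\mathbf a)$, and this must be at least $L$. Letting $w$ tend to $w_0$ gives
\begin{equation}\label{gauss}
L\le\omega+v_{w_0}(\mathbf p)\le\omega+\frac{(2\ell-1)\,\omega}{N_0-1}.
\end{equation}

If $\ell\ge5$, the right side is at most $13\omega/4<\ell\omega$, a contradiction.

If $L=N$ and $N_0>2$, then $N=\ell N_0$, so $\omega\le N_0-1$. Now \eqref{gauss} gives $\ell N_0\le N_0+2\ell-2$. This forces $N_0\le2$, again a contradiction.

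Finally let $L=N$ and $N_0=2$. Then $\ell=2$, $\mu\le3$, $w_0=\omega$ and $2\omega\le N-2$. By \eqref{gauss}, $v_\omega(\mathbf p)\ge\omega+2$. It follows that for $2\le i\le\mu$ the coefficient of $x^{\mu-i}$ in $\mathbf p$ is divisible by $\eps^i$. This also holds for $i=1$, so $v_1(\mathbf p)=\mu$. Since $\phi\circ\phi\equiv x\bmod x^N$, we have
$$v_1(\mathbf p\circ\phi\circ\phi-\mathbf p)\ge\mu+N-1 .$$
The quotient of this polynomial in its Euclidean division by $\mathbf p$ therefore has $v_1\ge N-1$. Over $R$ that quotient is $C(T)C(T^Q)-1$, with $T=1+x$. Its constant term is $D^2-1$, which has valuation $2\omega\le N-2$. This is a contradiction.
\end{proof}

\section{Characterizing the correspondence without surjectivity}

We first show that lifts of semisimple parameters see all of the mod-$\ell$ center.

\begin{lemma}\label{ssdense}
Let $e$ be a block of $G_t$ and let $y\in\Zb_e$. If $f_\rho(y)=0$ for every Artin local $k$-algebra $R'$ and every $\rho\in\cG_{R'}(t)$ in the block $e$, then $y=0$.
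\end{lemma}
\begin{proof}
The subring $Z_e\subset R_e$ is the kernel of a $\Lambda$-linear map to the flat module $R_e\otimes\mathcal O(\mathbf H_e)$. So $R_e/Z_e$ is torsion free, and $\Zb_e$ embeds in $\overline R_e=R_e\otimes k$.

Let $\fm$ be the maximal ideal of a semisimple $k$-point of $\overline R_e$. Over $R'=\overline R_e/\fm^i$ each matrix $s$ has finite $\ell$-power order. So the universal representation is smooth and lies in $\cG_{R'}(t)$. Hence $y\in\bigcap_i\fm^i$, and $y$ vanishes in the local ring at $\fm$.

The support of $y$ in $\Spec\overline R_e$ is thus a closed $\mathbf H_e(k)$-stable set containing no semisimple point. The closure of every orbit contains a semisimple point, so the support is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{llc}]
Put $L_{R,n}(\rho)=f_\rho$. Condition (1) holds by density, and (2) holds for all $t<n$ by \eqref{compat}. We saw in \S\ref{ss:weil} that $L_{k,n}$ is given by Vign\'eras' correspondence.

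Let $(L'_{R,n})$ be another system satisfying (1) and (2). We show that $L'_{R,n}=L_{R,n}$ for all $R$, by induction on $n$. The case $n=1$ is (1). For $n\ge2$ and $\rho\in\cG_R(n)$, put $\pi_1=L_{R,n}(\rho)$ and $\pi_2=L'_{R,n}(\rho)$, and define $\Omega_e$ by \eqref{difference}. By (2) and the induction hypothesis, $\Omega_e$ is killed by $1\otimes f_{\rho'}$ for all $\rho'\in\cG_{R'}(t)$ in the block $e$. Expanding its coefficients in a $k$-basis of $R$ and applying Lemma~\ref{ssdense}, we get $\Omega_e=0$. Theorem~\ref{moss} now gives $\pi_1=\pi_2$.

Finally let $R=k[\eps]/(\eps^2)$ and $n\ge2$. Let $\rho_0$ be the unramified representation over $R$ on which Frobenius acts by the companion matrix of $(T-1)^n-\eps$. Then $f_{\rho_0}\in\cA_R(n)$ sends the element $\det(1-\Phi)$ of $Z_e$ to $-\eps$. Suppose that $f_{\rho_0}=f_\rho$ with $\rho\in\cG_R(n)$. The reduction of $\rho$ is semisimple and defines the same $k$-point as the trivial representation, so it is trivial. All entries of $1-\rho(\Phi)$ then lie in $(\eps)$, and its determinant lies in $(\eps^n)=0$. This contradiction shows that $f_{\rho_0}$ is not in the image of $L_{R,n}$.
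\end{proof}

\begin{rmk}
Expand $\gamma(\pi\times\tau^\sharp,X)$, for $\pi\in\cA_k(n)$, in the basis of $B_\tau$ given by the irreducible characters of $S$. This attaches to $(\pi,\tau)$ finitely many factors with coefficients in $k$. By Theorem~\ref{main} they satisfy a converse theorem, and by \eqref{compat} they match the corresponding factors on the Galois side. This is a collection of the kind envisaged in \cite[\S1.4]{M2}, with the caveat that our definition of $\tau^\sharp$ passes through Theorem~\ref{families}.
\end{rmk}

\end{document}
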